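\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Capa}{cap}
\DeclareMathOperator{\pos}{pos}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\title[Infinite interval exchanges with prescribed lengths]{Entropy and universality of infinite interval exchanges with prescribed lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which sequences of lengths can be exchanged with positive entropy, and which ergodic systems are then obtained. To a length vector $\lambda$ we attach a number $\Capa(\lambda)$, and we show that it is the maximal entropy of an interval exchange transformation with lengths $\lambda$. When it is positive, an aperiodic ergodic system is isomorphic to such a transformation if and only if its entropy is at most $\Capa(\lambda)$. Positive entropy is possible exactly when $\liminf (\log m)\sum_{i>m}\lambda_i>0$. If this sequence converges to $c$, then $\Capa(\lambda)=c\log 2$, which improves the known upper bound by the factor $\log 2$. We also show that a permutation which avoids a finite pattern has zero entropy for every choice of lengths.
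\end{abstract}

\maketitle

\section{Introduction}

An \textit{infinite interval exchange transformation} (IET) cuts $[0,1]$, up to a null set, into countably many intervals and rearranges them by translations. It is described by two pieces of data: the \textit{length vector} $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$, and the \textit{permutation}, which records the order of the intervals before and after the rearrangement.

An exchange of finitely many intervals has zero entropy. With infinitely many intervals the picture changes completely. Kamae \cite{Kam77} gave an example with positive entropy, and Arnoux, Ornstein and Weiss \cite{AOW85} proved that every aperiodic automorphism of a standard probability space has an IET model. In their theorem, both the lengths and the permutation depend on the system.

The lengths cannot be arbitrary, since fast decay forces zero entropy. This leaves the following problem: \textit{given $\lambda$, how large can the entropy of an IET with lengths $\lambda$ be, and which systems occur?} The main goal of this paper is to find the maximal entropy for every $\lambda$ and to show that, when it is positive, entropy is the only obstruction for ergodic systems.

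\subsection*{Relation to previous works}
Put
\[
L^-(\lambda)=\liminf_{m\to\infty}\,(\log m)\sum_{i>m}\lambda_i,
\qquad
L^+(\lambda)=\limsup_{m\to\infty}\,(\log m)\sum_{i>m}\lambda_i,
\]
where logarithms are natural. Blume \cite{Blu12} showed that positive entropy requires $-\sum\lambda_i\log\lambda_i=\infty$. Delecroix, Hubert and Valdez \cite[Section 4.4]{DHV24} proved the stronger estimate $h(T)\leq L^-(\lambda)$. These are necessary conditions. To our knowledge, it was not known whether every $\lambda$ with $L^-(\lambda)>0$ carries positive entropy, nor whether this estimate is attained for a given $\lambda$. We answer the first question positively and the second negatively.

Further IET models were built by Lindsey and Trevi\~no \cite{LT16} and by L\'opez and Narbel \cite{LN17}, without prescribing the lengths. The link between entropy and errors of order $1/\log m$ goes back to Katok's work on periodic approximations \cite{Kat67}; see also \cite{Sch72}. Our main statement is modelled on Krieger's generator theorem \cite{Kri70}, and its proof uses markers together with the cutting and stacking of \cite{AOW85}. The constant $\log 2$ has the same origin as in the theorem of de Bruijn and Erd\H{o}s \cite{dBE49} on the largest gap of a sequence of points on a circle.

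\subsection{Content of the paper}
Let
\[
\Lambda(t)=\sum_{i\,:\,\lambda_i<e^{-t}}\lambda_i
\]
be the total length of the intervals shorter than $e^{-t}$. An orbit segment which avoids the intervals shorter than $e^{-K}$ carries at most about $K$ units of information. So if we measure time by the information produced, the visits to these intervals must leave no gap much longer than $K$. The sets of visits decrease with $K$, and this nesting has a cost.

We call such a nested family a \textit{sieve}, and we define the \textit{capacity} $\Capa(\lambda)\in[0,\infty]$ by comparing $\Lambda$ with the densities of sieves (Definition \ref{def:cap}). It depends only on the tail of $\lambda$. Our first result is:

\begin{theoremA}
Every IET with length vector $\lambda$ has entropy at most $\Capa(\lambda)$. If $\Capa(\lambda)>0$, then an ergodic automorphism $S$ of a non-atomic standard probability space is isomorphic to an IET with length vector $\lambda$ if and only if $h(S)\leq\Capa(\lambda)$.
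\end{theoremA}

We then estimate the capacity, and compute it when the tail is regular.

\begin{theoremB}
For every length vector $\lambda$,
\[
(\log 2)\,L^-(\lambda)\leq\Capa(\lambda)\leq\min\{L^-(\lambda),\,(\log 2)\,L^+(\lambda)\}.
\]
\end{theoremB}

Together, the two theorems have the following consequences.
\begin{enumerate}[label=(\roman*)]
\item Some IET with lengths $\lambda$ has positive entropy if and only if $L^-(\lambda)>0$.
\item Every aperiodic ergodic system has a model with lengths $\lambda$ if and only if $L^-(\lambda)=\infty$.
\item If $\lambda_i\sim c/(i\log^2 i)$ with $c>0$, then the aperiodic ergodic systems which have a model with lengths $\lambda$ are exactly those of entropy at most $c\log 2$.
\end{enumerate}
When $\Capa(\lambda)=0$, all IETs with lengths $\lambda$ have zero entropy, and we do not decide which zero entropy systems occur.

We conclude with an obstruction which involves only the permutation.

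\begin{theoremC}
If the permutation of an IET avoids some finite pattern, then the IET has zero entropy.
\end{theoremC}

For instance, an IET which reverses the order of its intervals has zero entropy however slowly its lengths decay.

\section{Preliminaries}
We fix our conventions, define the capacity, and state the results that we use from the literature.

\subsection{Interval exchange transformations}
A \textit{length vector} is a non-increasing sequence $\lambda=(\lambda_i)_{i\geq1}$ of positive numbers with sum $1$.

\begin{defs}
An \textit{IET with length vector $\lambda$} is given by two families $(I_i^t)_{i\geq1}$ and $(I_i^b)_{i\geq1}$ of open subintervals of $(0,1)$, each pairwise disjoint, with $|I_i^t|=|I_i^b|=\lambda_i$. It is the map $T$ which translates $I_i^t$ onto $I_i^b$ for each $i$. Its \textit{permutation} is the pair of left-to-right orders of the two families.
\end{defs}

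As usual, adjacent intervals are allowed to be translated by the same amount. We make no assumption on the accumulation points of the endpoints. The map $T$ preserves Lebesgue measure $|\cdot|$ and is invertible modulo null sets, and $h(T)$ denotes its entropy for this measure.

The function $\Lambda$ is positive, non-increasing and tends to $0$. The letter $K$ will always denote a positive integer.

\begin{lem}\label{lem:tails}
We have $L^-(\lambda)=\liminf K\Lambda(K)$ and $L^+(\lambda)=\limsup K\Lambda(K)$.
\end{lem}

\begin{proof}
Let $R(t)=\sum_{i>e^t}\lambda_i$, so that $L^\pm(\lambda)$ are the upper and lower limits of $tR(t)$. Since $\lambda_i\leq1/i$, we have $R(t)\leq\Lambda(t)$. Separating the indices $i\leq e^t$ gives $\Lambda((1+\epsilon)t)\leq R(t)+e^{-\epsilon t}$ for every $\epsilon>0$. Hence $t\Lambda(t)$ has the same upper and lower limits as $tR(t)$. By monotonicity we may restrict $t$ to the integers.
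\end{proof}

\subsection{Sieves and capacity}

\begin{defs}\label{def:cap}
A \textit{sieve} is a decreasing sequence $Z=(Z_K)_{K\geq K_0}$ of unbounded, locally finite subsets of $[0,\infty)$, all containing $0$, such that consecutive points of $Z_K$ are at distance at most $K$. Its \textit{densities} are
\[
d_Z(K)=\limsup_{R\to\infty}\frac{\#(Z_K\cap[0,R])}{R}\geq\frac1K .
\]
The \textit{capacity} of $\lambda$ is
\[
\Capa(\lambda)=\sup_Z\ \liminf_{K\to\infty}\frac{\Lambda(K)}{d_Z(K)},
\]
where the supremum is over all sieves.
\end{defs}

\subsection{Results from the literature}
We use the following theorems.

\begin{thm}[Jewett \cite{Jew70}, Krieger \cite{Kri72}]\label{thm:JK}
Every ergodic automorphism of a non-atomic standard probability space is isomorphic to a minimal, uniquely ergodic homeomorphism of a Cantor set.
\end{thm}

\begin{thm}[Austin \cite{Aus18}]\label{thm:Austin}
For every $\epsilon>0$, every ergodic automorphism is isomorphic to the product of a Bernoulli shift and an automorphism of entropy less than $\epsilon$.
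\end{thm}

\begin{thm}[Ornstein \cite{Orn74}]\label{thm:Ornstein}
Two Bernoulli shifts with the same entropy, finite or infinite, are isomorphic.
\end{thm}

\begin{thm}[Marcus--Tardos \cite{MT04}]\label{thm:MT}
For every finite permutation $\pi$ there is a constant $C$ with the following property. If an $n\times n$ matrix of zeros and ones has more than $Cn$ ones, then some of these ones lie in distinct rows and columns and are arranged according to $\pi$.
\end{thm}

\section{The capacity bounds the entropy}
We first estimate the capacity, which proves Theorem B. We then extract a sieve from the orbits of an IET, which proves the upper bound in Theorem A.

\subsection{Estimates for the capacity}
A single set $Z_K$ can have density $1/K$. The next lemma shows that the sets of a sieve cannot all be this sparse. It is a variant of the inequality of de Bruijn and Erd\H{o}s \cite{dBE49}.

\begin{lem}\label{lem:dBE}
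For every sieve $Z$ and every $K\geq K_0$, we have $\sum_{n=K}^{2K-1}d_Z(n)\geq1$.
\end{lem}

\begin{proof}
Take $R\in Z_{2K}$. The points of $Z_K$ cut $[0,R]$ into gaps, and we consider the sum $\Psi$ of $\min(\text{length},K)$ over all gaps. Initially $\Psi=R$.

Remove one at a time the points of $Z_K\setminus Z_{K+1}$, then those of $Z_{K+1}\setminus Z_{K+2}$, and so on until only $Z_{2K}$ is left. Removing a point of $Z_n\setminus Z_{n+1}$ merges two gaps of lengths $x,y$ with $x+y\leq n+1$. This decreases $\Psi$ by at most $\max(x+y-K,0)\leq n+1-K$. At the end, $\Psi\leq K\,\#(Z_{2K}\cap(0,R])$.

In the sum $\sum_{n=K}^{2K-1}\#(Z_n\cap(0,R])$, a point of $Z_n\setminus Z_{n+1}$ is counted $n+1-K$ times and a point of $Z_{2K}$ is counted $K$ times. So this sum is at least $R$. Divide by $R$ and let $R\to\infty$.
\end{proof}

\begin{theoremB}
For every length vector $\lambda$,
\[
(\log 2)\,L^-(\lambda)\leq\Capa(\lambda)\leq\min\{L^-(\lambda),\,(\log 2)\,L^+(\lambda)\}.
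\]
\end{theoremB}

\begin{proof}
\textbf{The upper bound.} Let $0<c<\Capa(\lambda)$. Some sieve satisfies $c\,d_Z(n)\leq\Lambda(n)$ for all large $n$. By Lemma \ref{lem:dBE}, for all large $K$,
\[
c\leq\sum_{n=K}^{2K-1}\Lambda(n)\leq\min\Big\{K\Lambda(K),\ \sup_{n\geq K}n\Lambda(n)\cdot\sum_{n=K}^{2K-1}\frac1n\Big\}.
\]
We conclude with Lemma \ref{lem:tails}.

\textbf{The lower bound.} Fix an integer $q\geq1$. For $r\in\Z/q\Z$, let $u_r(K)$ be the largest number not exceeding $K$ in the set $\{2^{j/q}: j\in\Z,\ j\equiv r\bmod q\}$. For each integer $t\geq0$, define $Z_K\cap[t^2,(t+1)^2)$ to consist of the points $t^2+i\,u_r(K)$ with $i=0,1,2,\dots$ which lie in this interval, where $r\equiv t \bmod q$.

Since $u_r(K+1)/u_r(K)$ is a power of $2$, this is a sieve. The $u_r(K)$ are the $q$ largest numbers of the form $2^{j/q}$ not exceeding $K$, so
\[
d_Z(K)=\frac1q\sum_r\frac1{u_r(K)}\leq\frac1K\cdot\frac1q\sum_{j=1}^q2^{j/q}.
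\]
As $q\to\infty$, the last average tends to $\int_0^12^x\,dx=1/\log2$.
\end{proof}

\begin{rem}
The bound $L^-(\lambda)$ is attained by some lacunary vectors. For each large $l$, take equal lengths in $[e^{-2^{l+1}},e^{1-2^{l+1}})$ with sum $c\,2^{-l-1}$, and add one more length to make the total $1$. Then $\Lambda(K)=c\,2^{-\lfloor\log_2K\rfloor}$ for large $K$, and the sieve above with $q=1$ gives $\Capa(\lambda)=L^-(\lambda)=c$.
\end{rem}

\subsection{From orbits to sieves}

\begin{prop}\label{prop:upper}
Every IET $T$ with length vector $\lambda$ satisfies $h(T)\leq\Capa(\lambda)$.
\end{prop}

\begin{proof}
Let $P$ be a partition of $[0,1]$ into $p$ intervals with $h(T,P)>0$. It suffices to show $h(T,P)\leq\Capa(\lambda)$. Let
\[
w=I\Big(P\,\Big|\,\bigvee_{i\geq1}T^{-i}P\Big)\geq0
\]
be the conditional information function, so that $\int w=h(T,P)$. Put $W_n=\sum_{i<n}w\circ T^i$ and $P^n=\bigvee_{i<n}T^{-i}P$. By the chain rule, $W_n=-\log\mathbb P(A\mid\mathcal G)$ on each atom $A$ of $P^n$, where $\mathcal G=\bigvee_{i\geq n}T^{-i}P$. Integrating $\mathbb P(A\mid\mathcal G)$ over the set where it is less than $e^{-t}$ gives
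\begin{equation}\label{eq:info}
|A\cap\{W_n>t\}|\leq e^{-t}.
\end{equation}

\textbf{Long intervals produce little information.} Let $A_K$ be the union of the intervals $I_i^t$ with $\lambda_i<e^{-K}$, so that $|A_K|=\Lambda(K)$. The other intervals, cut at the endpoints of $P$, form at most $e^K+p$ open intervals, which we call letters.

The points with a given itinerary of $n$ letters form an open interval $U$. For some $i<n$, the interval $T^iU$ has the same left endpoint as the letter containing it. Since $T$ is injective, the time $i$ and this letter determine $U$. Hence, up to a null set, the set
\[
F_{K,n}=\{x: T^ix\notin A_K\text{ for }0\leq i<n\}
\]
is covered by at most $n(e^K+p)$ atoms of $P^n$.

Fix $\epsilon>0$, let $q_K=\lceil e^{\epsilon K/3}\rceil$, and put
\[
E_K=\bigcup_{1\leq n\leq q_K}\big(F_{K,n}\cap\{W_n>(1+\epsilon)K\}\big),
\qquad
D_K=A_K\cup\bigcup_{K'\geq K}E_{K'}.
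\]
By \eqref{eq:info}, $|E_K|\leq q_K^2(e^K+p)e^{-(1+\epsilon)K}$. So the sets $D_K$ decrease and $|D_K|\leq\Lambda(K)+O(e^{-\epsilon K/3})$.

\textbf{A typical sequence of orbit segments.} Take $M$ so large that $\tilde w=\min(w,M)$ has integral $h_M>0$. Choose independent uniform points $x_1,x_2,\dots$, and let $y_0,y_1,\dots$ be the concatenation of the segments $(x_r,Tx_r,\dots,T^{r-1}x_r)$. By Kolmogorov's strong law, the averages of a bounded measurable function along $(y_i)$ converge almost surely to its integral. We fix a sequence for which this holds for $\tilde w$ and for the indicators of all the $D_K$.

Let $\mathcal N_K$ be the set of $i\geq0$ such that $y_i$ starts a segment, or $y_i\in D_K$, or $i$ is a positive multiple of some $q_{K'}$ with $K'\geq K$. These sets decrease, and $\mathcal N_K$ has upper density at most $\Lambda(K)+O(e^{-\epsilon K/3})$.

\textbf{The sieve.} Put $t_i=\sum_{l<i}\tilde w(y_l)$, so that $t_i/i\to h_M$. Let $i<i'$ be consecutive elements of $\mathcal N_K$, and let $n=i'-i-1<q_K$. If $n\geq1$, then $y_{i+1}\in F_{K,n}\setminus E_K$, and so $W_n(y_{i+1})\leq(1+\epsilon)K$. In all cases,
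\[
t_{i'}-t_i\leq M+(1+\epsilon)K\leq(1+2\epsilon)K\qquad\text{for }K\geq M/\epsilon.
\]
Thus $Z_K=\{t_i/(1+2\epsilon): i\in\mathcal N_K\}$ defines a sieve with
\[
\frac{h_M}{1+2\epsilon}\,d_Z(K)\leq\Lambda(K)+O(e^{-\epsilon K/3}).
\]
Since $d_Z(K)\geq1/K$, this gives $\Capa(\lambda)\geq h_M/(1+2\epsilon)$. Let $M\to\infty$ and $\epsilon\to0$.
\end{proof}

\section{Markers}\label{sec:markers}
In this section and the next, we assume that $\Capa(\lambda)>0$ and that $S$ is ergodic and aperiodic with $h(S)\leq\Capa(\lambda)$. We copy sieves onto the orbits of $S$ to obtain a decreasing sequence of sets $C_K$ with small measure and short return times.

A sieve can only be copied onto a tower of finite height, so we have to pass from one tower to the next infinitely often. During such a transition both copies are present, which could double the density. To avoid this loss, different parts of the space make the transition at different values of $K$.

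\subsection{Preparation}
We choose a topological model of $S$ and replace sieves by sparse sets of integers.

\subsubsection{The model}
A \textit{name} of length $n$ of a partition $Q$ is a non-empty atom of $\bigvee_{i<n}S^{-i}Q$.

\begin{lem}\label{lem:model}
We may assume that $S$ is a product of homeomorphisms acting on $X=X_0\times X_1\times\cdots$ and preserving a product measure $\mu$, where the $X_j$ are compact, metrizable and zero-dimensional, and:
\begin{enumerate}[label=(\roman*)]
\item $X_0$ is a minimal Cantor system with a non-atomic measure;
\item for each $j$ there is $r_j<\Capa(\lambda)$ such that every clopen partition depending only on the coordinates $0,\dots,j$ has at most $e^{(r_j+o(1))n}$ names of length $n$.
\end{enumerate}
\end{lem}

\begin{proof}
If $h(S)=0$, let $X_0$ be given by Theorem \ref{thm:JK} and let the other $X_j$ be points. If $h(S)>0$, Theorems \ref{thm:Austin} and \ref{thm:Ornstein} allow us to write $S\cong S_0\times S_1\times\cdots$, where each $S_j$ is ergodic with finite positive entropy. Apply Theorem \ref{thm:JK} to each factor. In both cases, the variational principle shows that the topological entropy $r_j$ of $X_0\times\cdots\times X_j$ equals its measure entropy, which is less than $\Capa(\lambda)$.
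\end{proof}

We fix clopen partitions $P_1\leq P_2\leq\cdots$ which generate the Borel $\sigma$-algebra, with $P_j$ depending only on the coordinates $0,\dots,j$.

\subsubsection{Integer sieves}

\begin{lem}\label{lem:integer}
Let $0<c<\Capa(\lambda)$. There exist $\theta\in(0,1)$, an integer $K_*$ and a function $f:\Z_{\geq0}\to\Z_{\geq0}\cup\{\infty\}$ with $f(0)=\infty$ such that, for all $K\geq K_*$:
\begin{enumerate}[label=(\alph*)]
\item any $\lfloor K/c\rfloor$ consecutive non-negative integers include an element of $\{f\geq K\}$;
\item the upper density of $\{f\geq K\}$ is less than $\theta\Lambda(K)$;
\item if $K=4^l$, any $2^l$ consecutive integers include at most two elements of $\{f\geq K\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $c<c'<c''<\Capa(\lambda)$ and a sieve with $c''d_Z(K)\leq\Lambda(K)$ for large $K$. Let $Y_K=\{\lfloor z/c'\rfloor:z\in Z_K\}$. For large $K$, this set has gaps at most $K/c'+1$ and upper density at most $(c'/c'')\Lambda(K)$.

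Define the rank of an integer $u$ as $\sup\{K:u\in Y_K\}$, or as $0$ if there is no such $K$. The \textit{leader} of a dyadic cell $[k2^l,(k+1)2^l)$ is its leftmost integer of maximal rank. Let $Y'_K$ consist of the leaders of those cells of length $2^{\lfloor\log_4K\rfloor}$ which meet $Y_K$.

We have $0\in Y_K'\subset Y_K$. The sets $Y_K'$ decrease, because the leader of a cell also leads every smaller cell containing it. The gaps of $Y'_K$ are at most $K/c'+1+2\sqrt K$, which is at most $\lfloor K/c\rfloor$ for large $K$. Take $\theta\in(c'/c'',1)$, and define $f$ by $\{f\geq K\}=Y'_K$ for large $K$, with $f=0$ elsewhere.
\end{proof}

\subsubsection{Constants}
Choose a non-decreasing sequence $c_j$ with $r_j<c_j<\Capa(\lambda)$. Let $f_j,\theta_j,K_j$ be given by Lemma \ref{lem:integer} for $c=c_j$. We may assume that $\theta_j$ is non-decreasing. Choose a non-increasing sequence $\eta_j>0$ and a non-decreasing sequence of integers $J_j\geq2$ such that
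\begin{equation}\label{eq:constants}
r_j<(1-3\eta_j)c_j,
\qquad
\epsilon_j:=1-\frac{\theta_{j+1}J_{j+1}+2}{J_{j+1}-1}>0 .
\end{equation}
By Theorem B and Lemma \ref{lem:tails}, there is $a>0$ with $\Lambda(K)\geq a/K$ for all $K\geq1$. Finally, put
\[
\rho(s)=\frac{\log s}{s}+9\Big(1+\frac1{c_1}\Big)\sum_{l\,:\,4^l\geq s}\frac{l+1}{2^l},
\]
which tends to $0$ as $s\to\infty$.

\subsection{The construction}
We define finite sets of integers $\Sigma_j$ and towers $\mathcal T_j$. They are chosen in the order $\Sigma_1,\Sigma_2,\mathcal T_1,\Sigma_3,\mathcal T_2,\Sigma_4,\dots$. We first describe them, and then state how large the elements of $\Sigma_j$ have to be.

\subsubsection{Transition values}
The set $\Sigma_1=\{N\}$ consists of one power of $16$, and we put $b=N^{1/4}$. For $j\geq2$, the set $\Sigma_j$ consists of $J_j$ powers of $4$. We write $s_j=\min\Sigma_j$ and $N_j=\max\Sigma_j$, and we require $K_j\leq s_j$ and $N_j<s_{j+1}$. We also require that $\Lambda$ decrease by a factor of at least $2$ between consecutive elements of $\Sigma=\bigcup_j\Sigma_j$. Then
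\begin{equation}\label{eq:halving}
\sum_{s\in\Sigma,\ s\geq K}\Lambda(s)\leq2\Lambda(K).
\end{equation}

\subsubsection{Towers}
The base of $\mathcal T_j$ is a non-empty clopen set depending only on $X_0$. Its return times are bounded, by minimality. They cut every orbit into segments, which we call \textit{$j$-blocks}. Let $\pos_j(x)\geq0$ be the position of $x$ in its $j$-block, and put $v_j=f_j\circ\pos_j$.

Taking the base small, we make all $j$-blocks longer than $N_{j+1}$. By Lemma \ref{lem:integer}(b), we can make them so long that
\begin{equation}\label{eq:towerdensity}
\mu(v_j\geq K)\leq\theta_j\Lambda(K)\qquad\text{for }s_j\leq K\leq N_{j+1}.
\end{equation}

Each $j$-block also receives a label $\sigma_j\in\Sigma_j$, which we view as a function on $X$. We put $\sigma_1=N$. For $j\geq2$, partition the base of $\mathcal T_j$ according to the length of the block and the values of $\pos_{j-1}$ along it. Split each atom into $J_j$ clopen sets depending only on $X_0$, each of relative measure at most $1/(J_j-1)$, and label them by the elements of $\Sigma_j$. Then, for every set $E$ determined by $\pos_{j-1}$ and $\pos_j$,
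\begin{equation}\label{eq:independence}
\mu(E\cap\{\sigma_j=s\})\leq\frac{\mu(E)}{J_j-1}\qquad(s\in\Sigma_j).
\end{equation}

\subsubsection{Marks}
The tower $\mathcal T_j$ is used for the values of $K$ between $\sigma_j$ and $\sigma_{j+1}$. Accordingly, we define
\[
\kappa_j=
\begin{cases}
\min(v_j,\sigma_{j+1})&\text{if }v_j>\sigma_j,\\
0&\text{otherwise,}
\end{cases}
\qquad
\kappa=\sup_j\kappa_j,
\qquad
C_K=\{\kappa\geq K\}.
\]
The non-zero values of $\kappa_j$ lie in $(s_j,N_{j+1}]$, and $\kappa_j=\sigma_{j+1}$ on the base of $\mathcal T_j$. In particular, the base of $\mathcal T_1$ is contained in $C_{N+1}$.

Let $B$ be the set where $\pos_1$ is a multiple of $b$. Let $\omega_j(x)$ be the symbol which records $\kappa_j(x)$, whether $x$ is in the base of $\mathcal T_j$ and, for $j=1$, whether $x\in B$. It is a continuous function of the coordinate in $X_0$, and it is known as soon as $\mathcal T_{j+1}$ is chosen.

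\subsubsection{Size conditions}
When we choose $\Sigma_j$, the symbols $\omega_i$ with $i\leq j-3$ are known. Let $Q_j$ be the clopen partition generated by these symbols and by $P_j$. We take $s_j$ so large that $\rho(s_j)\leq\eta_{j+2}/4$ and that, for all $K>s_j$,
\begin{gather}
Q_j\text{ has at most }e^{(1-3\eta_j)K}\text{ names of length }\lfloor K/c_j\rfloor,\label{eq:names}\\
(K/c_1)^2\leq e^{\eta_jK},\qquad e^{1-\eta_jK}<\epsilon_ja/K.\label{eq:large}
\end{gather}
Condition \eqref{eq:names} can be met by Lemma \ref{lem:model} and \eqref{eq:constants}. For $j=1$ we also require
\begin{equation}\label{eq:first}
\begin{gathered}
17N^{-1/4}<\frac{a}{10\log N},\qquad b\Big(\frac{N+1}{c_1}\Big)^2\leq N^3,\\
e^{1-0.7K}<\frac{\epsilon_1a}{K}\quad\text{for all }K>10\log N.
\end{gathered}
\end{equation}

\subsection{Properties of the markers}
We estimate the return times and the measure of $C_K$, and then count the patterns formed by the marks. A \textit{window} is a finite set of consecutive points of an orbit.

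\begin{prop}\label{prop:markers}
Let $N_j<K\leq N_{j+1}$.
\begin{enumerate}[label=(\roman*)]
\item Every window of length $\lfloor K/c_j\rfloor$ meets $C_K$.
\item We have $\mu(C_K)\leq(1-\epsilon_j)\Lambda(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $W$ be such a window. Suppose first that $\sigma_{j+1}\geq K$ throughout $W$. Either $W$ meets the base of $\mathcal T_j$, or it lies in a single $j$-block. In both cases it contains a point with $v_j\geq K$, by Lemma \ref{lem:integer}. Since $K>\sigma_j$, this point has $\kappa_j\geq K$.

Suppose now that $\sigma_{j+1}<K$ at some point of $W$. If $W$ meets the base of $\mathcal T_{j+1}$, it contains a point with $\kappa_{j+1}=\sigma_{j+2}>K$. Otherwise $W$ lies in a single $(j+1)$-block, and $K>\sigma_{j+1}\geq K_{j+1}$ on $W$. Since $c_j\leq c_{j+1}$, Lemma \ref{lem:integer}(a) gives a point of $W$ with $v_{j+1}\geq K$. This point has $\kappa_{j+1}\geq K$.

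(ii) For $i<j$ we have $\kappa_i\leq N_j<K$. Put $J=J_{j+1}$ and fix $s\in\Sigma_{j+1}$. Using \eqref{eq:towerdensity} and \eqref{eq:independence}, we bound the measure of the set where $\sigma_{j+1}=s$ and $\max(\kappa_j,\kappa_{j+1})\geq K$.
\begin{itemize}
\item If $s<K$, this set is contained in $\{\sigma_{j+1}=s,\ v_{j+1}\geq K\}$. Its measure is at most $\theta_{j+1}\Lambda(K)/(J-1)$.
\item If $s\geq K$, its points satisfy $v_j\geq K$ or $v_{j+1}>s$. Its measure is at most $(\theta_j\Lambda(K)+\Lambda(s))/(J-1)$.
\end{itemize}
In the same way, $\mu(\kappa_i>0)\leq\sum_{s\in\Sigma_i}\Lambda(s)/(J-1)$ for $i\geq j+2$. Adding these bounds and using \eqref{eq:halving}, we obtain
\[
\mu(C_K)\leq\frac{\theta_{j+1}J+2}{J-1}\,\Lambda(K)=(1-\epsilon_j)\Lambda(K).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:sparse}
We have $\mu(C_{N+1})\leq8/\sqrt N$. Moreover, let $i\geq1$, $K>N$ and $n\leq K/c_1$. Along the windows of length $n$ on which $\kappa_i<K$, the symbol $\omega_i$ spells at most $e^{\rho(s_i)K}$ different words.
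\end{lem}

\begin{proof}
Let $s_i\leq4^l\leq N_{i+1}$. A window of length $2^l$ meets at most two $i$-blocks. By Lemma \ref{lem:integer}(c), it contains at most four points with $v_i\geq4^l$. Taking $4^l=s_i$ gives $\mu(\kappa_i>0)\leq4/\sqrt{s_i}$. Since $s_i\geq4^{i-1}N$, summing over $i$ proves the first claim.

Now consider $l$ with $s_i\leq4^l<\min(K,N_{i+1})$. Cover a window of length $n$ by at most $n2^{-l}+1\leq(1+1/c_1)K2^{-l}$ windows of length $2^l$. Each of them contains at most four points with $4^l<\kappa_i\leq4^{l+1}$. Such a point is described by its position, its mark and whether it is in the base of $\mathcal T_i$, which gives at most $8^{l+1}$ possibilities. Hence each small window contributes a factor of at most $(1+8^{l+1})^4\leq e^{9(l+1)}$.

Base points have non-zero marks, so for $i\geq2$ these data, over all $l$, determine the word. For $i=1$, we also record $\pos_1$ modulo $b$ at the first point. Together with the base points, this determines the visits to $B$, and it costs a factor $b\leq e^{K(\log N)/N}$. The product of all these factors is at most $e^{\rho(s_i)K}$.
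\end{proof}

\section{Realization with prescribed lengths}
We use the markers to represent $S$ by a piecewise translation whose intervals are long compared to $\lambda$. We then cut these intervals into pieces of lengths exactly $\lambda_i$.

\subsection{Two general lemmas}
For a finite or countable family $\ell=(\ell_u)$ of positive numbers with sum $1$, put
\[
G_\ell(\delta)=\sum_u\min(\ell_u,\delta).
\]

\subsubsection{Packing}

\begin{lem}\label{lem:packing}
Suppose that $G_\ell(\lambda_i)<\sum_{k\geq i}\lambda_k$ for all $i\geq1$. Then the terms of $\lambda$ can be divided into groups whose sums are exactly the $\ell_u$.
\end{lem}

\begin{proof}
Regard the $\ell_u$ as the sizes of bins, and put $\lambda_1,\lambda_2,\dots$ successively into any bin with enough free space. When we come to $\lambda_i$, the total free space is $\sum_{k\geq i}\lambda_k$. If $\lambda_i$ fitted nowhere, the free space in bin $u$ would be at most $\min(\ell_u,\lambda_i)$ for every $u$, contradicting the hypothesis. So every term is placed. Both families have sum $1$, hence every bin is full in the end.
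\end{proof}

\subsubsection{Cutting and stacking}
Let $C$ be a measurable set which meets all orbits with bounded gaps. Take a finite partition of $C$ such that the return time is a constant $H$ on each atom $E$. The sets $E,SE,\dots,S^{H-1}E$ are the \textit{levels} of a \textit{column}, and $S^{H-1}E$ is its \textit{top}. All levels together form a \textit{Kakutani--Rokhlin partition} $\xi$ with base $C=C(\xi)$.

A sequence of such partitions is \textit{nested} if the bases decrease and each partition refines the previous one. The construction in the next lemma is that of \cite{AOW85}; we include it in order to keep track of the lengths.

\begin{lem}\label{lem:stacking}
Let $(\xi_r)_{r\geq0}$ be nested Kakutani--Rokhlin partitions which generate the $\sigma$-algebra and satisfy $\mu(C(\xi_r))\to0$. Fix a column of $\xi_0$. Then $S$ is isomorphic to a map of $[0,1]$ which is a translation on each of a family of disjoint intervals with lengths $\ell=(\ell_u)$ of sum $1$, such that:
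\begin{enumerate}[label=(\roman*)]
\item $G_\ell(\delta)\leq\delta\,\#\xi_r+\mu(C(\xi_r))$ for all $r$ and all $\delta>0$;
\item some $\ell_u$ is the measure of the fixed column with its top removed.
\end{enumerate}
\end{lem}

\begin{proof}
We discard null columns and assign to each level $E$ an interval $I(E)$ of length $\mu(E)$. For $\xi_0$, we choose any partition of $[0,1]$ in which the levels of the fixed column are adjacent and in their natural order.

Suppose that $I$ is defined on $\xi_r$. If $E\in\xi_r$ is not a top, then $SE$ is disjoint from the bases of $\xi_r$ and $\xi_{r+1}$. So $S$ maps the levels of $\xi_{r+1}$ in $E$ bijectively onto those in $SE$. In each column of $\xi_r$, subdivide the interval of the lowest level according to $\xi_{r+1}$, and translate this subdivision to the other levels.

For each level $E$ which is not a top, let $T$ translate $I(E)$ onto $I(SE)$. These definitions are compatible, and $T$ is defined almost everywhere because the tops of $\xi_r$ have total measure $\mu(C(\xi_r))$. The intervals of stage $r$ have length at most $\mu(C(\xi_r))$, so they generate the Lebesgue $\sigma$-algebra. Thus $I$ extends to an isomorphism of measure algebras which carries $S$ to $T$.

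Consider the maximal intervals among the $I(E)$ with $E$ not a top. At most $\#\xi_r$ of them appear up to stage $r$, and the others have total length $\mu(C(\xi_r))$. This proves (i). Finally, $T$ is a single translation on the fixed column with its top removed. Merging these intervals gives (ii) and does not increase $G_\ell$.
\end{proof}

\subsection{Proof of Theorem A}

\begin{theoremA}
Every IET with length vector $\lambda$ has entropy at most $\Capa(\lambda)$. If $\Capa(\lambda)>0$, then an ergodic automorphism $S$ of a non-atomic standard probability space is isomorphic to an IET with length vector $\lambda$ if and only if $h(S)\leq\Capa(\lambda)$.
\end{theoremA}

\begin{proof}
The first assertion and the necessity of the condition are Proposition \ref{prop:upper}. For sufficiency, we use the markers of Section \ref{sec:markers}.

\textbf{The partitions.} For a point $x$ of a base with return time $H$, we call $Sx,\dots,S^{H-1}x$ its \textit{inner points}. Define the following Kakutani--Rokhlin partitions.
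\begin{itemize}
\item The partition $\xi'$ has base $B\cup C_{N+1}$, divided according to $H$.
\item The partition $\xi''$ has base $C_{N+1}$, divided according to $H$ and to which inner points lie in $B$.
\item For $N_j<K\leq N_{j+1}$, the partition $\xi_K$ has base $C_K$. It is divided according to $H$, the $P_j$-name of length $H$, and the values of $\kappa$ and $\mathbf 1_B$ at the inner points.
\end{itemize}
These partitions are finite, because the return times are bounded and $\kappa<K$ at the inner points of $\xi_K$. The data recorded at each stage locate the visits to the previous base and determine the data recorded there. So the sequence $\xi',\xi'',\xi_{N+1},\xi_{N+2},\dots$ is nested. It generates the $\sigma$-algebra because the $P_j$ do, and $\mu(C_K)\to0$.

Apply Lemma \ref{lem:stacking} to this sequence, fixing the column of $\xi'$ of height $b$. Let $\ell$ be the resulting family of lengths.

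\textbf{One interval is very long.} All columns of $\xi'$ have height at most $b$. The base of $\mathcal T_1$ lies in $C_{N+1}$, so an orbit segment in a shorter column starts in $C_{N+1}$ or is followed by a point of $C_{N+1}$. Hence the shorter columns have total measure at most $2b\,\mu(C_{N+1})$. The top of the column of height $b$ has measure at most $1/b$. By Lemma \ref{lem:sparse}, some $\ell_u$ is at least $1-17N^{-1/4}$, and therefore
\begin{equation}\label{eq:giant}
G_\ell(\delta)\leq\delta+17N^{-1/4}.
\end{equation}

\textbf{Counting levels.} The columns of $\xi''$ have height at most $(N+1)/c_1$. No inner point is in the base of $\mathcal T_1$, so the visits to $B$ are determined by a residue modulo $b$. By \eqref{eq:first},
\begin{equation}\label{eq:count1}
\#\xi''\leq b\Big(\frac{N+1}{c_1}\Big)^2\leq N^3.
\end{equation}

Now let $N_j<K\leq N_{j+1}$. The columns of $\xi_K$ have height $H\leq\lfloor K/c_j\rfloor$. At the inner points, $\kappa_i=0$ for $i\geq j+2$, because a non-zero value would exceed $K$. So a column is determined by its height, by a $Q_j$-name of length $H$, and by the words spelled at the inner points by the $\omega_i$ with $\max(1,j-2)\leq i\leq j+1$.

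There are at most four such indices $i$, and each satisfies $\rho(s_i)\leq\eta_{i+2}/4\leq\eta_j/4$. Lemma \ref{lem:sparse}, \eqref{eq:names} and \eqref{eq:large} give
\begin{equation}\label{eq:count2}
\#\xi_K\leq(K/c_1)^2\,e^{(1-3\eta_j)K}\,e^{\eta_jK}\leq e^{(1-\eta_j)K}.
\end{equation}

\textbf{The packing condition.} Fix $i$, and let $K\geq1$ be the integer with $e^{-K}\leq\lambda_i<e^{1-K}$. Then $\sum_{k\geq i}\lambda_k\geq\lambda_i+\Lambda(K)$. We show that $G_\ell(\lambda_i)<\lambda_i+\Lambda(K)$, recalling that $\Lambda(K)\geq a/K$.

If $K\leq10\log N$, this follows from \eqref{eq:giant} and \eqref{eq:first}.

If $10\log N<K\leq N$, then $N^3\leq e^{0.3K}$. We apply Lemma \ref{lem:stacking}(i) to $\xi''$, and use \eqref{eq:count1}, Proposition \ref{prop:markers}(ii) and \eqref{eq:first}:
\[
G_\ell(\lambda_i)\leq e^{1-K}N^3+\mu(C_{N+1})\leq e^{1-0.7K}+(1-\epsilon_1)\Lambda(K)<\Lambda(K).
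\]

If $N_j<K\leq N_{j+1}$, we apply it to $\xi_K$, and use \eqref{eq:count2}, Proposition \ref{prop:markers}(ii) and \eqref{eq:large}:
\[
G_\ell(\lambda_i)\leq e^{1-K}\,\#\xi_K+\mu(C_K)\leq e^{1-\eta_jK}+(1-\epsilon_j)\Lambda(K)<\Lambda(K).
\]

By Lemma \ref{lem:packing}, we can now cut the intervals of lengths $\ell_u$ into pieces so that, altogether, the lengths of the pieces are exactly the $\lambda_i$. This presents the model of $S$ as an IET with length vector $\lambda$.
\end{proof}

\section{An obstruction from the permutation}
This last section proves Theorem C. It shows in particular that, when $h(S)>0$, the permutation produced by Theorem A must contain every finite pattern.

\begin{defs}
Let $\pi$ be a permutation of $\{1,\dots,k\}$. The permutation of an IET \textit{contains the pattern} $\pi$ if there are $k$ intervals $I^t_{i_1},\dots,I^t_{i_k}$, listed from left to right, such that $I^b_{i_u}$ lies to the left of $I^b_{i_v}$ exactly when $\pi(u)<\pi(v)$. Otherwise it \textit{avoids} $\pi$.
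\end{defs}

\begin{theoremC}
If the permutation of an IET $T$ avoids some finite pattern, then $T$ has zero entropy.
\end{theoremC}

\begin{proof}
Let $\pi$ be an avoided pattern of length $k$, and let $P$ be the partition of $[0,1]$ into $n$ equal intervals.

\textbf{The graph of $T$ charges few squares.} Define a permutation $\pi'$ of $\{1,\dots,2k\}$ by $\pi'(2u-1)=2\pi(u)$ and $\pi'(2u)=2\pi(u)-1$. Suppose that there are points $x_1<\dots<x_{2k}$ whose images under $T$ are ordered according to $\pi'$. Since $Tx_{2u-1}>Tx_{2u}$, the points $x_{2u-1}$ and $x_{2u}$ are not in the same interval $I_i^t$. So $x_1,x_3,\dots,x_{2k-1}$ lie in distinct intervals, and these intervals realize $\pi$, a contradiction.

By Theorem \ref{thm:MT} applied to $\pi'$, there is therefore a constant $C$, independent of $n$, such that at most $Cn$ pairs $A,A'\in P$ satisfy $|A\cap T^{-1}A'|>0$.

\textbf{The entropy of an iterate.} Fix $m\geq1$. Let $U$ be the union of the atoms of $P$ on which $T^m$ is not almost everywhere a single translation, and put $u=|U|$. Since $T^m$ is a translation on each of countably many intervals of total length $1$, we have $u\to0$ as $n\to\infty$.

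The image under $T^m$ of an atom outside $U$ meets at most two atoms in positive measure. Write $H_U$ for entropy with respect to normalized Lebesgue measure on $U$; the terms involving it are omitted if $u=0$. Then
\begin{align*}
H(T^{-m}P\mid P)&\leq\log2+u\,H_U(T^{-m}P\mid P)\\
&\leq\log2+\sum_{j<m}u\,H_U(T^{-j-1}P\mid T^{-j}P).
\end{align*}
For fixed $j$, at most $Cn$ of the numbers $p_{A,A'}=|U\cap T^{-j}A\cap T^{-j-1}A'|$ are non-zero, and their sum is $u$. Since $|U\cap T^{-j}A|\leq1/n$, Jensen's inequality gives
\[
u\,H_U(T^{-j-1}P\mid T^{-j}P)\leq\sum_{A,A'}p_{A,A'}\log\frac1{n\,p_{A,A'}}\leq u\log\frac Cu .
\]
Thus $h(T^m,P)\leq H(T^{-m}P\mid P)\leq\log2+mu\log(C/u)$. Letting $n\to\infty$ along the powers of $2$, we get $m\,h(T)=h(T^m)\leq\log2$. Since $m$ is arbitrary, $h(T)=0$.
\end{proof}

\begin{thebibliography}{AOW85}

\bibitem[AOW85]{AOW85} P.~Arnoux, D.~S.~Ornstein and B.~Weiss, Cutting and stacking, interval exchanges and geometric models, \textit{Israel J. Math.} 50 (1985), 160--168.

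\bibitem[Aus18]{Aus18} T.~Austin, Measure concentration and the weak Pinsker property, \textit{Publ. Math. Inst. Hautes \'Etudes Sci.} 128 (2018), 1--119.

\bibitem[Blu12]{Blu12} F.~Blume, An entropy estimate for infinite interval exchange transformations, \textit{Math. Z.} 272 (2012), 17--29.

\bibitem[dBE49]{dBE49} N.~G.~de Bruijn and P.~Erd\H{o}s, Sequences of points on a circle, \textit{Indag. Math.} 11 (1949), 46--49.

\bibitem[DHV24]{DHV24} V.~Delecroix, P.~Hubert and F.~Valdez, \textit{Infinite translation surfaces in the wild}, arXiv:2403.05424.

\bibitem[Jew70]{Jew70} R.~I.~Jewett, The prevalence of uniquely ergodic systems, \textit{J. Math. Mech.} 19 (1970), 717--729.

\bibitem[Kam77]{Kam77} T.~Kamae, Infinite interval exchange transformation with positive entropy, \textit{Publ. S\'em. Math. Inform. Rennes} (1977), no.~3, 1--5.

\bibitem[Kat67]{Kat67} A.~B.~Katok, Entropy and approximations of dynamical systems by periodic transformations, \textit{Funct. Anal. Appl.} 1 (1967), 66--74.

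\bibitem[Kri70]{Kri70} W.~Krieger, On entropy and generators of measure-preserving transformations, \textit{Trans. Amer. Math. Soc.} 149 (1970), 453--464.

\bibitem[Kri72]{Kri72} W.~Krieger, On unique ergodicity, \textit{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol.~II (1972), 327--346.

\bibitem[LN17]{LN17} L.-M.~L\'opez and P.~Narbel, Infinite interval exchange transformations from shifts, \textit{Ergodic Theory Dynam. Systems} 37 (2017); arXiv:1506.06683.

\bibitem[LT16]{LT16} K.~Lindsey and R.~Trevi\~no, Infinite type flat surface models of ergodic systems, \textit{Discrete Contin. Dyn. Syst.} 36 (2016); arXiv:1406.4807.

\bibitem[MT04]{MT04} A.~Marcus and G.~Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, \textit{J. Combin. Theory Ser. A} 107 (2004), 153--160.

\bibitem[Orn74]{Orn74} D.~S.~Ornstein, \textit{Ergodic theory, randomness, and dynamical systems}, Yale University Press, 1974.

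\bibitem[Sch72]{Sch72} T.~Schwartzbauer, Entropy and approximation of measure preserving transformations, \textit{Pacific J. Math.} 43 (1972), no.~3.

\end{thebibliography}

\end{document}
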